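\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ve}{\varepsilon}
\newcommand{\BP}{\mathbf P}
\newcommand{\BE}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}

\title[Spectrum of preferential attachment graphs]{Spectrum of preferential attachment graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The preferential attachment graph is a standard model of a growing network. Montealegre and Vu proved that, once its oldest $\ve n$ vertices are removed, its spectral measure converges to a deterministic law which is determined by explicit moments.

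We give a short, elementary proof of this theorem, with almost sure convergence in place of convergence in probability. The graph is encoded by a row of balls and bars. Inserting the balls in one order gives the moments, and inserting them in another gives concentration.

We also give short proofs of their results on the leading eigenvalues and eigenvectors. The number of eigenvalues covered grows from $n^{1/25}$ to $n^{\gamma}$, for any $\gamma<1/3$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Many networks grow one vertex at a time, with newcomers drawn to vertices that are already well connected. The preferential attachment (PA) graph, proposed by Barab\'asi and Albert and made precise by Bollob\'as and Riordan \cite{BR}, models this mechanism. Simulations revealed two features of its adjacency matrix (see the survey \cite{AB}).

\smallskip
{\bf Observation 1.} Most eigenvalues follow a stable profile, which is not the semicircle.

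{\bf Observation 2.} The largest eigenvalues lie far outside this profile, and their eigenvectors put much of their mass on a few vertices.
\smallskip

Montealegre and Vu \cite{MV} gave a rigorous form to both. Their main result, Theorem 2.2 of \cite{MV}, concerns the first: deleting the oldest $\ve n$ vertices changes the spectral measure little, and the resulting measure has a limit with explicit moments. Their proof starts from two results of Bollob\'as and Riordan, a formula for subgraph probabilities \cite{BRsurvey} and a negative correlation inequality \cite{BR}. The formula concerns graphs with one edge per vertex, and is carried over to the general case by a weighted sum over preimages. To show that the moments determine the limit, they enumerate trees by degree sequence and count closed walks on each tree. A variance estimate completes the argument.

Limiting spectral measures can also be obtained from local weak convergence. Bhamidi, Evans and Sen \cite{BES} did this for PA trees, and Kharouf \cite{Kh} recently considered the normalized Laplacian. For general PA graphs this route rests on the local limit theorem of Berger, Borgs, Chayes and Saberi \cite{BBCS}, or on its version in \cite{GHHR}, which allows loops and records the ages of vertices. These theorems have long proofs, and the moment formula and its determinacy would still have to be derived from them.

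As for Observation 2, Flaxman, Frieze and Fenner \cite{FFF} showed that any fixed number of top eigenvalues are asymptotic to the square roots of the top degrees. Using estimates from \cite{FFF} and \cite{PRR}, Montealegre and Vu extended this to $n^{1/25}$ eigenvalues and proved localization of the leading eigenvectors.

In this paper we prove the main theorem of \cite{MV} directly from the definition of the model. We quote four textbook facts: Cauchy interlacing, Weyl's inequality, the method of moments and the bounded differences inequality. No result about PA graphs is assumed. The proof is complete at the end of Section \ref{sec:bulk}. The last two sections treat Observation 2 with the same tools.

\section{Results}

\subsection{The model}
Fix an integer $m\ge1$. Let $X_1,X_2,\dots$ be random integers with
\begin{equation}\label{rule}
\BP[X_t=i\mid X_1,\dots,X_{t-1}]=\frac{1+|\{s<t: X_s=i\}|}{2t-1},\qquad 1\le i\le t .
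\end{equation}
The multigraph $G_{m,n}$ has vertex set $[n]=\{1,\dots,n\}$ and edges numbered $1,\dots,mn$. Edge $t$ joins its \emph{tail} $\lceil t/m\rceil$ to its \emph{head} $\lceil X_t/m\rceil$. When $m=1$ and $i<t$, the numerator in \eqref{rule} is the current degree of $i$, and $G_{m,n}$ arises from $G_{1,mn}$ by merging blocks of $m$ vertices. So this is the model of \cite{BR,MV}. As in \cite{MV}, a loop adds $2$ to the degree and $1$ to the diagonal entry of the adjacency matrix.

We write $d_a$ for the degree of $a$, $\Delta_1\ge\Delta_2\ge\cdots$ for the ordered degrees, and $\lambda_1\ge\lambda_2\ge\cdots$ for the adjacency eigenvalues. The \emph{spectral measure} of a graph is the uniform probability measure on its eigenvalues, counted with multiplicity.

\subsection{The approximate limit and its moments}
Fix $0<\ve<1$. The \emph{truncated graph} $G_{\ve,m,n}$ is the subgraph of $G_{m,n}$ induced on the vertices $a>\ve n$. Let $\mu_{m,n}$ and $\mu_{\ve,m,n}$ be the spectral measures of $G_{m,n}$ and $G_{\ve,m,n}$.

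An \emph{ordered graph} is a multigraph $H$ on some $[h]$, with each edge regarded as leaving its larger end. Let $\cM_k(H)$ be the number of closed walks of length $k$ in $H$ that use every edge. A walk has a starting vertex, ignores directions and distinguishes parallel edges. Put
\[
\rise{x}{r}=x(x+1)\cdots(x+r-1),\qquad \fall{x}{r}=x(x-1)\cdots(x-r+1).
\]
For an ordered tree $T$ on $[h]$, with degrees $d(v)=d_{in}(v)+d_{out}(v)$, set
\[
\varphi(T)=\prod_{v=1}^h \rise{m}{d_{in}(v)}\,\fall{m}{d_{out}(v)},\qquad
\psi(T)=\frac1{(2m)^{h-1}}\int_{\ve<y_1<\dots<y_h<1}\ \prod_{v=1}^h y_v^{-d(v)/2}\,dy .
\]
For $k\ge1$ define
\[
C(k,\ve,m)=\frac1{1-\ve}\sum_{T}\cM_k(T)\,\varphi(T)\,\psi(T),
\]
where $T$ runs over the ordered trees with at least one edge. A closed walk crosses each edge of a tree an even number of times. Hence $C(k,\ve,m)=0$ for odd $k$, and only trees with at most $k/2$ edges contribute for even $k$. These are the constants of \cite[Section 2.4]{MV}.

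\begin{theorem}\label{main}
Fix $m\ge 1$ and $0<\ve<1$.
\begin{enumerate}
\item For every outcome, $|\mu_{m,n}(I)-\mu_{\ve,m,n}(I)|$ is at most $\ve$ for every half-line $I$, and at most $2\ve$ for every interval $I$.
\item Exactly one probability measure $\mu_{\ve,m,\infty}$ has moments $C(k,\ve,m)$, $k\ge1$. It is symmetric about $0$.
\item As $n\to\infty$, the measures $\mu_{\ve,m,n}$ converge weakly to $\mu_{\ve,m,\infty}$ almost surely, and hence in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{MV} the bound $\ve$ is stated for all intervals, as a consequence of interlacing. This is a small slip, and the factor $2$ is necessary. Let $\ve\le 1/2$ and $r=\lfloor\ve n\rfloor\ge1$. With positive probability the first $mr$ edges are loops, each later vertex sends all its edges to a single vertex of $[r]$, and every vertex of $[r]$ is so chosen. Then $G_{m,n}$ has $r$ components, each of rank $2$, while $G_{\ve,m,n}$ has no edges. On a short interval around $0$ the two measures differ by $2r/n>\ve$.
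\end{remark}

\subsection{Localization of the leading eigenvectors}
The next statement contains Theorems 2.8 and 2.9 of \cite{MV}, where $\gamma=1/25$. Here ``whp'' means with probability $1-o(1)$.

\begin{theorem}\label{edge}
Fix $m$, $K$ and $0<\gamma<1/3$. Whp the graph $G_{m,n}$ has the following properties.
\begin{enumerate}
\item $\lambda_i=(1+o(1))\sqrt{\Delta_i}$, uniformly for $i\le n^\gamma$.
\item For $i\le K$, a unit eigenvector of $\lambda_i$ has one coordinate of absolute value $1/\sqrt2+o(1)$, and its other coordinates are uniformly $o(1)$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}
The truncation, the moment formula and the use of Wigner's expansion into closed walks come from \cite{MV}. We simplify the three substantial steps of that proof.
\begin{itemize}
\item One count gives the subgraph probabilities for all $m$ (Lemma \ref{count}). It replaces both \cite[Theorem 13]{BRsurvey} and the sum over preimages in \cite[Lemma 5.3]{MV}, where the estimate was first obtained.
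\item Determinacy follows from bounding eigenvalues by degrees, with no enumeration of trees or walks.
\item Concentration follows from interlacing, with no variance estimate or correlation inequality.
\end{itemize}

Several ingredients are known. The rows of Section \ref{sec:comb} are the linearized chord diagrams of \cite{BR}, and generating the graph from independent choices is the method of \cite{BB}. Interlacing was combined with bounded differences for other random matrices in \cite{GL,BCC}. Lemma \ref{degree} is the standard martingale computation for degrees; see \cite{Mori}. For Theorem \ref{edge} we follow the strategy of \cite{CLV,FFF,MV}, which is to split off a union of stars. A norm bound for oriented graphs, of the kind used by Hayes \cite{Hayes}, lets us handle all the other edges at once. We do not revisit the growth rates of the untruncated moments \cite[Theorem 2.1]{MV}, which motivate the truncation but are not needed here.

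\section{Combinatorial Tools}\label{sec:comb}

\noindent Put $N=mn$. A \emph{row} is a linear arrangement of $N$ numbered bars and $N$ numbered balls in which the bars appear in increasing order and ball $t$ is to the left of bar $t$, for every $t$. \emph{Cell} $i$ consists of bar $i$ and the balls whose nearest bar on the right is bar $i$.

Start with the bars alone. For $t=1,\dots,N$, choose $Y_t$ among the $2t-1$ objects
\[
\text{bars }1,\dots,t\quad\text{and}\quad\text{balls }1,\dots,t-1,
\]
and insert ball $t$ immediately to the left of $Y_t$. Every row arises exactly once, as we see by removing the balls in reverse order. So there are $\prod_{t\le N}(2t-1)$ rows, and independent uniform choices $Y_1,\dots,Y_N$ produce a uniform row. Ball $t$ lands in cell $i\le t$ with probability proportional to the number of objects then in that cell. This is the rule \eqref{rule}, so \emph{we may take $X_t$ to be the cell of ball $t$}.

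To find the probability of a given set of edges, we count rows by inserting the corresponding balls first.

\begin{lemma}\label{count}
Let $S\subset[N]$ have $e$ elements. For $s\in S$ put $b_s=\lceil s/m\rceil$, and let $a_s$ be a vertex with $\ve n<a_s\le b_s$. Let $q_a=|\{s\in S:a_s=a\}|$. Then
\[
\BP[\text{edge $s$ has head $a_s$ for all $s\in S$}]\le\big(1+O(1/n)\big)\prod_a \rise{m}{q_a}\ \prod_{s\in S}\frac1{2m\sqrt{a_sb_s}},
\]
with equality if $a_s<b_s$ for all $s$. The implied constant depends only on $e$, $\ve$ and $m$.
\end{lemma}

\begin{proof}
Place the balls of $S$ among the bars. The $m$ cells of vertex $a$ offer $m$ positions to the first ball sent there, $m+1$ to the second, and so on. This gives $\prod_a\rise{m}{q_a}$ placements. We discard those in which some ball is to the right of its own bar. There are none such if $a_s<b_s$ for all $s$.

Fix a remaining placement, with ball $s$ in cell $i_s$, and let $c_t=|\{s\in S:i_s\le t<s\}|$. Insert the balls $t\notin S$ in increasing order. At the turn of ball $t$, the objects up to and including bar $t$ are $t$ bars, the $t-1$ earlier balls, and $c_t$ later balls from $S$. So ball $t$ has $2t-1+c_t$ positions. Dividing by the number of rows, we find that the placement has probability exactly
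\begin{equation}\label{exact}
\prod_{s\in S}\frac1{2s-1}\ \prod_{t\notin S}\Big(1+\frac{c_t}{2t-1}\Big).
\end{equation}
We have $c_t\le e$, and $c_t=0$ unless $t>\ve n$. Hence the logarithm of the second product is
\[
\sum_{t=1}^N\frac{c_t}{2t}+O(1/n)=\sum_{s\in S}\ \sum_{t=i_s}^{s-1}\frac1{2t}+O(1/n)=\sum_{s\in S}\frac12\log\frac{s}{i_s}+O(1/n).
\]
Thus \eqref{exact} equals $(1+O(1/n))\prod_{s\in S}(2\sqrt{i_ss})^{-1}$. Finally, $i_s=ma_s+O(1)$ and $s=mb_s+O(1)$.
\end{proof}

\section{Tools from Linear Algebra}

\noindent Let $N_G(x)$ be the number of eigenvalues of $G$ that are at most $x$. The first two facts can be found in \cite[Section 4.3]{HJ}.

\begin{theorem}[Cauchy interlacing]
If $G'$ is obtained from $G$ by deleting $r$ vertices, then $0\le N_G(x)-N_{G'}(x)\le r$ for all $x$.
\end{theorem}

\begin{theorem}[Weyl's inequality]
Let $A,B$ be real symmetric matrices of the same size. If $B-A$ is positive semidefinite, then $\lambda_i(A)\le\lambda_i(B)$ for all $i$. In general, $|\lambda_i(A)-\lambda_i(B)|\le\|A-B\|$.
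\end{theorem}

\begin{lemma}\label{norm}
Let $A$ be the adjacency matrix of a multigraph.
\begin{enumerate}
\item For every $k\ge1$, $\sum_i|\lambda_i|^k\le2\sum_a d_a^k$.
\item If the edges are oriented with all out-degrees at most $m$, then $\|A\|\le2\sqrt{m\Delta_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|x^TAx|\le\sum 2|x_a||x_b|$, with one term for each edge $ab$. The sum is at most $\sum_a d_ax_a^2$, so Weyl's inequality gives $\lambda_i(A)\le\Delta_i$ and $\lambda_i(-A)\le\Delta_i$. Summing over the positive and negative eigenvalues separately proves (1). For (2), let $b$ be the tail in each term. By Cauchy--Schwarz the sum is at most $2(\Delta_1\|x\|^2)^{1/2}(m\|x\|^2)^{1/2}$.
\end{proof}

\section{Tools from Probability}

\begin{theorem}[Method of moments, see Section 3.3 of \cite{Durrett}]\label{mom}
Let $\nu_n$ be probability measures on $\mathbb R$ whose $k$-th moments converge to a finite limit $C_k$, for each $k$. If $C_{2k}^{1/2k}=O(k)$, then exactly one probability measure has moments $C_k$, and $\nu_n$ converges weakly to it.
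\end{theorem}

\begin{theorem}[Bounded differences \cite{McD}]\label{mcd}
Let $f$ be a function of $N$ independent random variables which changes by at most $c$ when one variable is changed. Then $\BP[|f-\BE f|\ge u]\le2\exp(-2u^2/(Nc^2))$ for all $u>0$.
\end{theorem}

\begin{lemma}\label{degree}
Let $U=\{a\}$ or $U=[a]$, and let $D_t$ be the total degree of $U$ in the graph formed by the first $t$ edges. For $t\ge ma$ and $k\ge1$,
\begin{equation}\label{mart}
\BE\rise{D_t}{k}=\BE\rise{D_{ma}}{k}\prod_{s=ma+1}^t\Big(1+\frac{k}{2s-1}\Big)\le\rise{(2m|U|)}{k}\Big(\frac t{ma}\Big)^{k/2}.
\end{equation}
In particular, the degrees of $G_{m,n}$ satisfy $\BE d_a^k\le\rise{(2m)}{k}(n/a)^{k/2}$.
\end{lemma}

\begin{proof}
Given the past, edge $s>ma$ raises the total degree of $U$ by one with probability $D_{s-1}/(2s-1)$, and otherwise leaves it unchanged. The equality now follows from the identity $x\big(\rise{(x+1)}{k}-\rise{x}{k}\big)=k\rise{x}{k}$. For the inequality use $D_{ma}\le2m|U|$ and
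\[
1+\frac k{2s-1}\le\Big(\frac{2s}{2s-1}\Big)^k\le\Big(\frac s{s-1}\Big)^{k/2}.\qedhere
\]
\end{proof}

\section{Spectrum of the truncated graphs and Proof of Theorem \ref{main}}\label{sec:bulk}

\noindent Write $G=G_{m,n}$, $G'=G_{\ve,m,n}$ and $r=\lfloor\ve n\rfloor$. Let $A$ be the adjacency matrix of $G'$, and let $\bar\mu_n=\BE\mu_{\ve,m,n}$ be its expected spectral measure.

\medskip\noindent
\textbf{Step 1: The distance.} For $I=(-\infty,x]$,
\[
\mu_{m,n}(I)-\mu_{\ve,m,n}(I)=\frac{N_G(x)-N_{G'}(x)}n-\frac rn\,\mu_{\ve,m,n}(I).
\]
By interlacing, this is a difference of two numbers in $[0,\ve]$. Limits and complements give the other half-lines, and a bounded interval is a difference of two half-lines. This proves (1).

\medskip\noindent
\textbf{Step 2: The moments.} Fix $k\ge1$. The trace of $A^k$ counts the closed walks of length $k$ in $G'$. Grouping them by the subgraph they traverse, we get
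\[
\int x^k\,d\bar\mu_n=\frac{\BE\Tr A^k}{n-r}=\frac1{n-r}\sum_H\cM_k(H)\,\BE Z(H).
\]
Here $H$ runs over the finitely many connected ordered graphs with $1$ to $k$ edges, and $Z(H)$ is the number of order-preserving copies of $H$ in $G'$.

Let $H$ have $h$ vertices and $e$ edges. To specify a possible copy, choose its vertices $\ve n<x_1<\dots<x_h\le n$. Then, for each $v$, assign to the edges leaving $v$ distinct numbers from the $m$ edge numbers with tail $x_v$. There are $O(n^h)$ choices, and by Lemma \ref{count} each occurs with probability $O(n^{-e})$. If $H$ is not a tree, then $e\ge h$ and so $\BE Z(H)=O(1)$.

If $H$ is a tree, then $e=h-1$, and the $\prod_v\fall{m}{d_{out}(v)}$ assignments give distinct copies. The equality case of Lemma \ref{count} yields
\[
\frac{\BE Z(H)}n=\big(1+O(1/n)\big)\frac{\varphi(H)}{(2m)^{h-1}}\cdot\frac1{n^h}\sum_{\ve n<x_1<\dots<x_h\le n}\ \prod_{v=1}^h\Big(\frac{x_v}n\Big)^{-d(v)/2},
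\]
where we used $\sum_v d(v)/2=h-1$. This is a Riemann sum of a function continuous on $[\ve,1]^h$, and it tends to $\varphi(H)\psi(H)$. Therefore $\int x^k\,d\bar\mu_n\to C(k,\ve,m)$.

\medskip\noindent
\textbf{Step 3: Existence and uniqueness.} Degrees in $G'$ are at most those in $G$. So Lemmas \ref{norm}(1) and \ref{degree} give
\[
\int|x|^k\,d\bar\mu_n\le2\max_{a>\ve n}\BE d_a^k\le2\,\rise{(2m)}{k}\ve^{-k/2}\le2\Big(\frac{2mk}{\sqrt\ve}\Big)^k .
\]
Thus $C(2k,\ve,m)^{1/2k}=O(k)$. By Theorem \ref{mom}, there is a unique probability measure $\mu_{\ve,m,\infty}$ with moments $C(k,\ve,m)$, and $\bar\mu_n$ converges weakly to it. Its reflection has the same moments, so it is symmetric. This proves (2).

\medskip\noindent
\textbf{Step 4: Concentration.} Regard $N_{G'}(x)$ as a function of the independent choices $Y_1,\dots,Y_N$. Let ball $s$ point to the object $Y_s$. The cell of a ball is found by following pointers until a bar is reached. Changing $Y_t$ affects only the balls whose path passes through ball $t$, and these share the cell of ball $t$ both before and after the change. So the edges that move have a common old head and a common new head. Once these two vertices are deleted, the old and new graphs coincide. By interlacing, $N_{G'}(x)$ changes by at most $2$, and Theorem \ref{mcd} gives
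\[
\BP\big[\,|N_{G'}(x)-\BE N_{G'}(x)|\ge n^{2/3}\big]\le2\exp\big(-n^{1/3}/(2m)\big).
\]
Take a countable dense set of points $x$ that are not atoms of $\mu_{\ve,m,\infty}$. By Borel--Cantelli and Step 3, almost surely $\mu_{\ve,m,n}(-\infty,x]\to\mu_{\ve,m,\infty}(-\infty,x]$ at all of them. This proves (3), and with it Theorem \ref{main}. \qed

\section{Edge Eigenvalues}\label{sec:edge}

\noindent We turn to Theorem \ref{edge}. Let $G=G_{m,n}$ with $n$ large, and put
\[
\ell=\lceil n^{1/3}\rceil,\qquad\rho=n^{1/3}\log^2n .
\]
For each vertex $b>\ell$ that sends exactly one edge to $[\ell]$, put that edge in $F$. Put all other edges in $R$. Both are graphs on $[n]$, and $F$ consists of isolated vertices and disjoint stars with centers in $[\ell]$. We need three estimates.

\smallskip
\begin{itemize}
\item[] Step 1: Whp $d_a\le4\sqrt{n/a}\,\log n$ for all $a$, and hence $\Delta_i\le4\sqrt{n/i}\,\log n$ for all $i$.
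\item[] Step 2: For any given $k=k(n)\le\ell$, whp $\Delta_k\ge\sqrt{n/k}\,/\log^2n$.
\item[] Step 3: Whp all degrees in $R$ are at most $\rho$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{edge}(1), assuming Steps 1--3]
Let $A_F$ and $A_R$ be the adjacency matrices of $F$ and $R$. By Step 3, Lemma \ref{norm}(2) and Weyl's inequality,
\begin{equation}\label{noise}
|\lambda_i(G)-\lambda_i(F)|\le\|A_R\|\le2\sqrt{m\rho}\qquad\text{for all }i.
\end{equation}
Let $f_a$ be the degree of $a$ in $F$ for $a\le\ell$, and let $f_a=0$ for $a>\ell$. Then $|d_a-f_a|\le\rho$, by Step 3 in the first case and Step 1 in the second. The same bound holds after both sequences are sorted. A star with $f\ge1$ leaves has nonzero eigenvalues $\pm\sqrt f$. So for $i\le\ell$, the eigenvalue $\lambda_i(F)$ is the square root of the $i$-th largest $f_a$, and
\begin{equation}\label{stars}
|\lambda_i(F)-\sqrt{\Delta_i}|\le\sqrt\rho\qquad\text{for }i\le\ell .
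\end{equation}
Both errors are $O(n^{1/6}\log n)$. Step 2 with $k=\lfloor n^\gamma\rfloor$ gives $\sqrt{\Delta_i}\ge n^{(1-\gamma)/4}/\log n$ for all $i\le n^\gamma$. Since $(1-\gamma)/4>1/6$, the claim follows.
\end{proof}

\noindent
\textbf{Step 1:} With $\theta=\frac12\sqrt{a/n}$, Lemma \ref{degree} gives $\BE e^{\theta d_a}\le\sum_{k\ge0}\rise{(2m)}{k}2^{-k}/k!=4^m$. By Markov's inequality the bound fails at a given $a$ with probability at most $4^mn^{-2}$. Now sum over $a$.

\medskip\noindent
\textbf{Step 2:} Let $j=\lceil k\log^3n\rceil$ and let $D$ be the total degree of $[j]$ in $G$. Apply the equality in \eqref{mart} to $U=[j]$, for which $D_{mj}=2mj$. Since
\[
\frac{s+1}s\le1+\frac2{2s-1}\le\Big(1+\frac1{2s-1}\Big)^2,
\]
we obtain
\[
\BE D\ge2mj\sqrt{\frac{mn+1}{mj+1}}\ge\sqrt{2jn},\qquad \BE D^2\le\Big(1+\frac1{2mj}\Big)(\BE D)^2 .
\]
By Chebyshev's inequality, whp $D\ge\sqrt{jn}$. On the other hand $D\le\Delta_1+\dots+\Delta_k+j\Delta_k$, and Step 1 bounds $\Delta_1+\dots+\Delta_k$ by $8\sqrt{kn}\log n=o(\sqrt{jn})$. Hence $\Delta_k\ge(1-o(1))\sqrt{n/j}$, which suffices.

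\medskip\noindent
\textbf{Step 3:} Step 1 covers the vertices $a>\ell$. A vertex of $[\ell]$ has degree at most $2m\ell+2Q$ in $R$, where $Q$ counts the pairs of edges $m\ell<s<t$ with a common tail and both heads in $[\ell]$. Apply Lemma \ref{degree} to $U=[\ell]$. If $s$ and $t$ have a common tail, then $D_{t-1}\le D_{s-1}+m\le2D_{s-1}$. So the pair is counted with probability at most
\[
\frac{2\,\BE D_{s-1}^2}{(2s-1)^2}=O(\ell/s).
\]
Each $s$ has fewer than $m$ partners $t$. Thus $\BE Q=O(\ell\log n)=o(\rho)$, and Markov's inequality finishes the proof. \qed

\section{Localization of Eigenvectors}

\noindent To pass from eigenvalues to eigenvectors we need gaps between the top degrees. A stronger estimate is proved in \cite{FFF}, but the following one is enough.

\begin{lemma}\label{gap}
For fixed $K$, whp $\Delta_i-\Delta_{i+1}>n^{0.45}$ for all $i\le K$.
\end{lemma}

\begin{proof}
By Steps 1 and 2 of Section \ref{sec:edge}, whp the $K+1$ largest degrees are at least $\sqrt n/\log^3n$ and belong to vertices of index at most $\log^9n$. Fix $a<b\le\log^9n$, and let $p,q\ge1$ be their degrees after $mb$ edges, so that $p+q\le2mb$. Each later edge hits $\{a,b\}$ with a probability that depends on the past only through the sum of the two degrees. If it does, it chooses between $a$ and $b$ in proportion to degree, as in P\'olya's urn. Hence, given $p$, $q$ and $M=d_a+d_b$, each value $p\le x\le M-q$ of $d_a$ has probability
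\[
\binom{M-p-q}{x-p}\frac{\rise{p}{x-p}\,\rise{q}{M-x-q}}{\rise{(p+q)}{M-p-q}}
=\frac{\binom{x-1}{p-1}\binom{M-x-1}{q-1}}{\binom{M-1}{p+q-1}}
\le\frac{\binom{M-2}{p+q-2}}{\binom{M-1}{p+q-1}}\le\frac{2mb}M ,
\]
where the first inequality follows from Vandermonde's identity. Given $M$, the condition $|d_a-d_b|\le n^{0.45}$ allows at most $n^{0.45}+1$ values of $d_a$. So it holds together with $M\ge\sqrt n/\log^3n$ with probability $O(n^{-0.05}\log^{12}n)$. There are at most $\log^{18}n$ pairs $a,b$, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}(2)]
By Lemma \ref{gap} and the bound on $\Delta_1$, whp
\[
\sqrt{\Delta_i}-\sqrt{\Delta_{i+1}}\ge\frac{n^{0.45}}{2\sqrt{\Delta_1}}\ge\frac{n^{0.2}}{4\sqrt{\log n}}\qquad\text{for all }i\le K.
\]
Fix $i\le K$. By \eqref{noise} and \eqref{stars}, we have $|\lambda_j(F)-\lambda_i(G)|\ge n^{0.19}$ for every $j\ne i$. Let $v$ be a unit eigenvector of $G$ for $\lambda_i(G)$, and expand $v=\sum_j\alpha_jw_j$ in orthonormal eigenvectors $w_j$ of $F$ for the eigenvalues $\lambda_j(F)$. Then
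\[
n^{0.38}\sum_{j\ne i}\alpha_j^2\le\|A_Fv-\lambda_i(G)v\|^2=\|A_Rv\|^2\le4m\rho=o(n^{0.38}).
\]
So $v$ is within $o(1)$ of $\pm w_i$ in Euclidean norm. The eigenvalue $\lambda_i(F)$ is simple, and it belongs to a star with $f=\lambda_i(F)^2\to\infty$ leaves. Up to sign, $w_i$ equals $1/\sqrt2$ at the center of this star, $1/\sqrt{2f}$ at its leaves, and $0$ elsewhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R. Albert and A.-L. Barab\'asi, Statistical mechanics of complex networks, \emph{Rev. Modern Phys.} 74 (2002), 47--97.

\bibitem{BB} V. Batagelj and U. Brandes, Efficient generation of large random networks, \emph{Phys. Rev. E} 71 (2005), 036113.

\bibitem{BBCS} N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs, \emph{Ann. Probab.} 42 (2014), 1--40.

\bibitem{BES} S. Bhamidi, S. N. Evans and A. Sen, Spectra of large random trees, \emph{J. Theoret. Probab.} 25 (2012), 613--654.

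\bibitem{BRsurvey} B. Bollob\'as and O. Riordan, Mathematical results on scale-free random graphs, in \emph{Handbook of Graphs and Networks}, Wiley-VCH, 2003, 1--34.

\bibitem{BR} B. Bollob\'as and O. Riordan, The diameter of a scale-free random graph, \emph{Combinatorica} 24 (2004), 5--34.

\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"{\i}, Spectrum of non-Hermitian heavy tailed random matrices, \emph{Comm. Math. Phys.} 307 (2011), 513--560.

\bibitem{CLV} F. Chung, L. Lu and V. Vu, Eigenvalues of random power law graphs, \emph{Ann. Comb.} 7 (2003), 21--33.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{FFF} A. Flaxman, A. Frieze and T. Fenner, High degree vertices and eigenvalues in the preferential attachment graph, \emph{Internet Math.} 2 (2005), 1--19.

\bibitem{GHHR} A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray, Universality of the local limit of preferential attachment models, arXiv:2212.05551.

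\bibitem{GL} A. Guntuboyina and H. Leeb, Concentration of the spectral measure of large Wishart matrices with dependent entries, \emph{Electron. Commun. Probab.} 14 (2009), 334--342.

\bibitem{Hayes} T. P. Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, in \emph{Proc. 47th FOCS}, 2006, 39--46.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Kh} M. Kharouf, Limiting empirical spectral measure of the normalized Laplacian in preferential attachment graphs, arXiv:2603.04076.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{MV} D. Montealegre and V. Vu, Spectrum of complex networks, arXiv:1809.05469.

\bibitem{Mori} T. F. M\'ori, The maximum degree of the Barab\'asi--Albert random tree, \emph{Combin. Probab. Comput.} 14 (2005), 339--348.

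\bibitem{PRR} E. Pek\"oz, A. R\"ollin and N. Ross, Degree asymptotics with rates for preferential attachment random graphs, \emph{Ann. Appl. Probab.} 23 (2013), 1188--1218.

\end{thebibliography}

\end{document}
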